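\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{obs}{Observation}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\smallqed}{{\tiny ($\Box$)}}

\title{Domination number of graphs with minimum degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\gamma(G)\le n/3$ for every graph $G$ of order $n$ and minimum degree at least four. This bound is sharp. It was known for minimum degree at least five by a theorem of Bujt\'as, who conjectured it for large connected $4$-regular graphs. The proof takes an extremal partial dominating set and compares it with a second one, grown from the vertices that the first leaves undominated. The same idea gives the improved bounds $6n/19$ and $3n/10$ for minimum degree five and six.
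\end{abstract}

\section{Introduction}
Bujt\'as~\cite{B} proved that a graph of order $n$ and minimum degree $\delta\ge5$ has domination number $\gamma\le n/3$. She suggested that $\delta\ge4$ might suffice, and stated this as a conjecture for large connected $4$-regular graphs. We prove it for all graphs with $\delta\ge 4$. The result is best possible in both respects: equality holds for $K_{2,2,2}$, and the inequality fails for some cubic graphs. We also improve the best known bounds for $\delta=5$ and $\delta=6$.

\paragraph{Standard definitions.}
Throughout, $G$ is a finite simple graph with vertex set $V$, and $n=|V|$. We write $N(v)$, $N[v]$ and $d(v)$ for the open neighborhood, the closed neighborhood and the degree of $v$ in $G$, and we put $N[X]=\bigcup_{v\in X}N[v]$. The set $X$ \emph{dominates} the vertices of $N[X]$, and $\gamma(G)$ is the least size of a set that dominates $V$. A vertex $z$ is a \emph{private vertex} of $c\in X$ if $N[z]\cap X=\{c\}$; possibly $z=c$. The matching number is denoted by $\nu$.

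\paragraph{General upper bounds.}
Arnautov~\cite{Ar} and Payan~\cite{P} showed that $\gamma(G)\le \frac{n}{\delta+1}\sum_{j=1}^{\delta+1}\frac1j$, which is asymptotically optimal for large $\delta$ by a result of Alon~\cite{Al}. Bujt\'as and Klav\v zar~\cite{BK} obtained better constants for $5\le\delta\le50$ from a weighted greedy algorithm.

\paragraph{Upper bounds for small minimum degree.}
Sharp bounds were known up to $\delta=3$. They are $n/2$ for $\delta\ge1$ (Ore~\cite{O}), $2n/5$ for connected graphs with $\delta\ge2$ and $n\ge8$ (Blank~\cite{Bl}; McCuaig and Shepherd~\cite{MS}), and $3n/8$ for $\delta\ge3$ (Reed~\cite{R}). There are arbitrarily large connected cubic graphs with $\gamma>n/3$~\cite{KS}, although Cheng, Shen and Zhang~\cite{CSZ} recently proved that none of them has girth at least six.

For $\delta\ge4$ the best bound was $4n/11$, due to Liu and Sun~\cite{LS} in the regular case and to Sohn and Yuan~\cite{SY} in general; a shorter proof is in~\cite{B}. For $\delta\ge5$ it was $n/3$~\cite{B}, and for $\delta\ge6$ it was $127n/418>0.3038\,n$, due to Bujt\'as and Henning~\cite{BH}. A recent table of these values appears in~\cite{G}.

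\paragraph{Our approach.}
Define the \emph{surplus} of $X\subseteq V$ by
$$m(X)=|N[X]|-3|X|,$$
a variant of the differential $|N[X]|-2|X|$ studied in~\cite{MHHS}. Let $S$ be a largest set of maximum surplus, and let $W=V\setminus N[S]$. No vertex dominates three vertices of $W$, so completing $S$ is a matching problem, as is familiar from transversals in hypergraphs of maximum degree two (see~\cite{CM}). If the completion is expensive, then many vertices of $W$ have nearly disjoint neighborhoods. These vertices themselves form a set of large surplus. Hence $m(S)$ is large too, and it pays for the completion.

For $\delta\ge5$ this plan works directly. For $\delta=4$ it fails by one unit on certain configurations in $W$. We subtract a penalty for them from the surplus, and most of the proof is spent on showing that the second set can be extended so as to avoid the penalty.

\paragraph{Thin sets.}
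A set $Q\subseteq V$ is \emph{thin} if $|N[x]\cap Q|\le2$ for every $x\in V$. For a thin set we use the following terms.
\begin{itemize}
\item An edge of $G[Q]$ is a \emph{couple}, and its ends are \emph{partners}. Couples are disjoint. The other vertices of $Q$ are \emph{singles}.
\item A vertex outside $Q$ is a \emph{link} if it has two neighbors in $Q$, and a \emph{leaf of $w$} if $w$ is its only neighbor in $Q$.
\item The multigraph $M(Q)$ has vertex set $Q$ and one edge for each link, between the two neighbors of that link in $Q$.
\end{itemize}
The word \emph{adjacent} always refers to $G$, and \emph{joined} refers to an auxiliary graph or multigraph.

\begin{obs}\label{obs}
Let $S\subseteq V$, and suppose that $W=V\setminus N[S]$ is thin.
\begin{itemize}
\item[$(i)$] If $I\subseteq W$ contains no couple and spans $e(I)$ edges of $M(W)$, then $m(I)=\sum_{w\in I}(d(w)-2)-e(I)$.
\item[$(ii)$] Let $\Gamma$ be a graph on $W$ that joins every two vertices at distance at most two in $G$. Assume that $\gamma(G)\le|S|+|W|-\nu(\Gamma)$; this is automatic if $\Gamma$ has no further edges. Then there is a set $A\subseteq W$ such that all components $K$ of $\Gamma-A$ have odd order and
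\begin{equation}\label{eq:TB}
3\gamma(G)\le n-m(S)+\sum_K\frac{|K|+3}{2}-|A|.
\end{equation}
Moreover, $m(\bigcup_K I_K)=\sum_K m(I_K)$ for any sets $I_K\subseteq K$.
\end{itemize}
\end{obs}

Part $(i)$ is a direct count. For $(ii)$, the Tutte--Berge formula (see~\cite{LP}) provides a set $A$ such that all components of $\Gamma-A$ are odd and $\nu(\Gamma)=|A|+\sum_K(|K|-1)/2$. Substituting this and $3|S|=n-|W|-m(S)$ gives~\eqref{eq:TB}. Vertices in different components have disjoint closed neighborhoods, so the surplus is additive.

\paragraph{Structure of the paper.}
Section~\ref{sec:4} proves the bound $n/3$ for $\delta\ge4$. Section~\ref{sec:56} treats $\delta\ge5$ and $\delta\ge6$; it is independent of Section~\ref{sec:4} and shows the method in a simple form. The last section contains an application to total domination.

\section{Graphs of minimum degree $4$}\label{sec:4}

\begin{theorem}\label{thm:4}
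If $G$ is a graph of order $n$ and minimum degree at least $4$, then $\gamma(G)\le n/3$.
\end{theorem}

\begin{proof}
We first determine when a thin set fails to supply the surplus required by~\eqref{eq:TB}.

\paragraph{Obstructions.}
Let $Q$ be thin. A single of $Q$ is \emph{full} if it has degree $4$ and all its neighbors are links. A set $I\subseteq Q$ is \emph{admissible} if it contains exactly one end of every couple. Let $H$ be a multigraph on $Q$ containing $M(Q)$. A full vertex outside $I$ is \emph{trapped} by $I$ if all its edges in $H$ end in $I$. Put
$$g(I)=\sum_{w\in I}(d(w)-2)-e_H(I)-(\text{number of vertices trapped by } I),$$
where $e_H(I)$ counts the edges of $H$ inside $I$. Let $g(H)$ be the maximum of $g(I)$ over admissible sets.

A thin set $Q$ whose vertices all have degree $4$ is an \emph{obstruction} if, with ``joined'' referring to $M(Q)$, one of the following holds.
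\begin{itemize}
\item[(O1)] $Q$ consists of a single and a couple, and the single is joined to each end of the couple by two edges.
\item[(O2)] $Q$ consists of a single and two couples, and any two vertices that are not partners are joined by exactly one edge.
\item[(O3)] $Q$ has no leaves, and it contains a couple and three singles, each joined to both ends of that couple.
\item[(O4)] $|Q|$ is odd, all vertices of $Q$ are full, and $g(M(Q))<(|Q|+3)/2$.
\end{itemize}
Every single of an obstruction is full. We also note:
\begin{itemize}
\item[$(*)$] If a vertex of an obstruction has a leaf, then the obstruction is of type (O1) and the vertex belongs to its couple.
\end{itemize}
We call $H$ a \emph{tight triangle} if it consists of three singles $w_0,w_1,w_2$ of degree $4$ in $G$, where $w_0$ is full and exactly one edge of $H$ joins $w_1$ and $w_2$.

\paragraph{Claim A.} Let $K$ be a thin set of odd order. Let the loopless multigraph $H$ arise from $M(K)$ by adding \emph{extra} edges, each of which \emph{uses} one leaf of each of its ends, with no leaf used twice. Assume that
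\begin{itemize}
\item[(a)] if there is an extra edge, then some leaf is unused;
\item[(b)] every extra edge joins two singles, or one of its ends is a single with an unused leaf;
\item[(c)] every nonempty proper subset of $K$ consisting of full vertices is joined to its complement.
\end{itemize}
Then $g(H)\ge(|K|+1)/2$. If equality holds, then $K$ contains an obstruction or $H$ is a tight triangle.
\medskip

\Proof We start from a maximum cut, as in Lov\'asz~\cite{L}. A partition of $K$ into admissible sets $V_1,V_2$ is \emph{optimal} if it minimizes the number of \emph{inner} edges, that is, edges inside a class. The other edges are \emph{crossing}. Take an optimal partition, and let $i(w)$ be the number of inner edges at $w$. Give $w$ the charge $d(w)-3-i(w)/2$, reduced by $1$ if $w$ is full and $i(w)=0$. Then $g(V_1)+g(V_2)$ equals $|K|$ plus the total charge.

We may move a single to the other class or reverse a couple. Hence at most half of the edges leaving a single or a couple are inner, and the charges are as follows.
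\begin{itemize}
\item A single of degree $4$ has charge $0$ if $i=2$, or if it is full and $i=0$. Denote the sets of these two kinds of vertices by $Z_2$ and $Z_0$, respectively. Otherwise it has charge $1/2$ (if $i=1$) or $1$ (if $i=0$).
\item A single of larger degree has charge at least $1$, with equality only if $d=5$ and $i=2$.
\item A couple with degrees $4,4$ has $j\le3$ inner edges and total charge $2-j/2$. Any other couple has total charge at least $3/2$.
\end{itemize}
Thus $g(H)\ge|K|/2$, and the first assertion follows by integrality.

Suppose that $g(H)=(|K|+1)/2$. If all vertices are singles of degree $4$ in both $G$ and $H$, then by (a) there are no leaves, and $K$ is of type (O4). So assume that there is a couple, a single with $d\ge5$, or a single with at most three edges in $H$. Its charge is positive. Consequently, every optimal partition has total charge $1$ and satisfies $g(V_1)=g(V_2)=g(H)$. Let $T=K\setminus(Z_0\cup Z_2)$ and $k_h=|Z_0\cap V_h|$. We record three facts.
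\begin{itemize}
\item[$(\alpha)$] A single $z$ of degree $4$ with $i(z)\ge1$ is joined to at most $2-i(z)$ vertices of $Z_0$. Otherwise deleting $z$ from its class increases $g$.
\item[$(\beta)$] Moving a vertex $z\in Z_2$ gives another optimal partition. So no crossing edge joins two vertices of $Z_2$, and by $(\alpha)$ both crossing edges at $z$ end in $T$.
\item[$(\gamma)$] The number of edges from $T$ to $Z_0\cap V_2$, minus the number from $T$ to $Z_0\cap V_1$, is $4(k_2-k_1)$. If there are no such edges, then $Z_0=\emptyset$ by (c).
\end{itemize}

\textbf{Case 1.} $T$ is one single $t$. An inner edge at $t$ would end in a vertex of $Z_2$ violating $(\beta)$. So $d(t)=4$, $i(t)=0$, and $t$ has at most three edges. If $Z_2\ne\emptyset$, then $|Z_2|\ge2$ and $t$ has four edges by $(\beta)$. Hence $Z_2=\emptyset$, and $(\gamma)$ gives $K=\{t\}$. But then $g(H)=2$, a contradiction.

\textbf{Case 2.} $T$ consists of two singles $t_1,t_2$, each with $i=1$. They are the ends of a path of inner edges, say in $V_1$. By $(\beta)$ we have $Z_2\subseteq V_2$, so this path is one edge. We may assume that $t_2$ has at most three edges, so at most five crossing edges meet $T$. Thus $|Z_2|\in\{0,2\}$, and $Z_0\ne\emptyset$ by parity. By $(\gamma)$, exactly four edges join $T$ to $Z_0$, and hence $Z_2=\emptyset$. Each $t_h$ has at most three crossing edges, so by $(\alpha)$ it is joined to exactly one vertex $y_h\in Z_0$.

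If $y_1=y_2$, then (c) shows that $H$ is a tight triangle. Otherwise $y_1$ is joined to a vertex of $Z_0\cap V_1$. After replacing $y_1$ by $t_1$ in $V_2$, that vertex is no longer trapped, no new vertex is trapped, and the set still spans no edge. This increases $g$, a contradiction.

\textbf{Case 3.} $T$ is one couple $vv'$, with $j=2$. Take an inner edge $vz$. Then $z\in Z_2$, and both crossing edges at $z$ end in $v'$. As $v'$ has at most three edges, no other vertex of $Z_2$ lies in the class of $z$. So $z$ is doubly joined to both $v$ and $v'$. By (b) none of these four edges is extra, and $\{z,v,v'\}$ is of type (O1).

From now on assume that $K$ contains no obstruction of type (O1). By Case 3, every couple has $j=3$ in every optimal partition. So six edges leave each couple, and reversing it preserves optimality. Moving a vertex $z\in Z_2$ must also preserve $j=3$. Hence $z$ sends equally many edges to the two ends of each couple, and this number is $0$ or $1$.

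\textbf{Case 4.} $T$ consists of a couple $vv'$ and a single $t$ with $i(t)=1$. A vertex $z\in Z_2$ cannot send both crossing edges to $t$, as moving $z$ would give $i(t)=3$. So $z$ is joined to $v$ and $v'$, to $t$ by a crossing edge, and to one other vertex of $Z_2$. In particular $|Z_2|$ is even. Since $j=3$, we get $Z_2=\{z_1,z_2\}$ and an inner edge from $t$ to the couple, say $tv'$ with $t,v'\in V_2$.

If the third edge at $v$ ends in $t$, then $|K|=5$, and $K$ is of type (O3) by (a). Otherwise it ends in $Z_0\cap V_2$. By $(\gamma)$, the vertex $t$ is then joined to $Z_0\cap V_1$, and $k_1=k_2=k$. The set $(Z_0\cap V_2)\cup\{v',z_1\}$ spans one edge and traps at most $k-1$ vertices. Its value is at least $k+4=(|K|+3)/2$, a contradiction.

\textbf{Case 5.} $T$ consists of two couples. Every vertex of $Z_2$ is joined to all four of their ends. A vertex of $Z_0$ joined to a couple would enter $Z_2$ when that couple is reversed. It would then be joined to both ends, which is impossible for a vertex of $Z_0$. So $Z_0=\emptyset$ and $|Z_2|\in\{1,3\}$. There is no unused leaf, and hence no extra edge. If $|Z_2|=3$, then $K$ is of type (O3). If $|Z_2|=1$, then every vertex of $T$ sends two edges to the other couple, and exactly two of the four edges between the couples are inner. These four edges therefore form a $4$-cycle, and $K$ is of type (O2). \smallqed

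\paragraph{The extremal set.}
Call a set \emph{small} if it has at most two vertices and lies in a closed neighborhood. For $U\subseteq V$, let $r(U)$ be the least number of small sets whose removal from $U$ leaves a set containing no obstruction. Define
$$f(X)=m(X)-r(V\setminus N[X]).$$
Choose $S$ to maximize $f(S)$, then $m(S)$, then $|S|$, and finally to minimize the number of edges of $G[S]$. Let $W=V\setminus N[S]$ and $W(x)=N(x)\cap W$. When $S$ is changed into a set $X$, the vertices of $N[S]\setminus N[X]$ are \emph{lost}. The choice of $S$ gives two exchange rules.
\begin{itemize}
\item[(E1)] If the lost vertices form a small set, then $m(X)\le m(S)$.
\item[(E2)] If $m(X)\ge m(S)$ and no lost vertex lies in an obstruction contained in $V\setminus N[X]$, then $f(X)=f(S)$, $m(X)=m(S)$ and $|X|\le|S|$. If also $|X|=|S|$, then $G[X]$ has at least as many edges as $G[S]$.
\end{itemize}
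Indeed, $r$ increases by at most $1$ in (E1), and does not increase in (E2).

\paragraph{Claim B.}
\begin{itemize}
\item[$(i)$] For $j\ge1$, no set of size $|S|+j$ dominates $N[S]$ and $3j$ vertices of $W$. In particular, $W$ is thin.
\item[$(ii)$] Every vertex of $S$ has at least three private vertices. The same holds in any set $X$ with $f(X)=f(S)$ and $m(X)=m(S)$.
\item[$(iii)$] If the private vertices of $c\in S$ are exactly $c,a,a'$, then $|W(a)|\le1$.
\end{itemize}

\Proof Part $(i)$ follows from (E2). Deleting a vertex with at most two private vertices would violate (E1), a rule that uses only the maximality of $f$ and $m$. For $(iii)$, replace $c$ by $a$; at most $a'$ is lost, and (E1) applies. \smallqed

\paragraph{Special obstructions.}
An obstruction $Q$ of type (O1) or (O2) is \emph{special} if $S$ contains its single and an end of each of its couples. By Claim B$(ii)$, each couple then has exactly one end in $S$. We call the vertices of $Q\cap S$ \emph{centers}. Each center has two neighbors that link it to other centers; these are \emph{joints}. The center and its other two neighbors, its \emph{arms}, are its private vertices. We use the following notation, in which $u$ is the single and $a,a'$ are its arms.
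\begin{itemize}
\item In type (O1), the other center is $v$, with arms $p,b$. The arm $p$ is the partner of $v$, and it is adjacent to $a$ and $a'$.
\item In type (O2), the other centers are $v$ and $\tilde v$, with arms $p,b$ and $\tilde p,\tilde b$. Their partners are $p$ and $\tilde p$. The vertex $p$ is adjacent to $a$ and $\tilde b$, the vertex $\tilde p$ is adjacent to $a'$ and $b$, and $p,\tilde p$ have the same fourth neighbor. Thus $W(p)=W(\tilde p)$.
\end{itemize}
If $|W(z)|=1$, the vertex of $W(z)$ is the \emph{owner} $s(z)$ of $z$. By Claim B$(iii)$, every arm with a neighbor in $W$ has an owner. A joint is \emph{exclusive} if it has only two neighbors in $S$. A special obstruction is \emph{live} if every link adjacent to a center has a neighbor in $W$, some arm of $v$ has an owner, and $s(a),s(a')$ are not adjacent.

\paragraph{Claim C.} Let $Q$ be special.
\begin{itemize}
\item[$(i)$] If $x$ is a joint adjacent to $v$, then $|W(x)\cup W(p)|\le2$.
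\end{itemize}
If $Q$ is live, then the following hold as well.
\begin{itemize}
\item[$(ii)$] $s(a)$ and $s(a')$ are singles of $W$.
\item[$(iii)$] In type (O2), $s(b)=s(\tilde b)$ and the joint of $v,\tilde v$ is exclusive.
\item[$(iv)$] If one vertex $s$ owns $a$, $a'$ and an arm of $v$, then $u,v$ have an exclusive joint not adjacent to $s$.
\item[$(v)$] Some joint at $u$ is exclusive. Every live obstruction sharing a center with $Q$ has the same centers as $Q$.
\end{itemize}

\Proof $(i)$ Replace the two centers adjacent to $x$ by $x$ and $p$. In type (O1), at most $b$ and the other joint are lost. In type (O2), the lost vertices lie in $\{b,a'\}$ or in $\{b,\tilde p\}$. These sets are small, so (E1) applies.

$(ii)$ Suppose that $s=s(a)$ has a partner in $W$. If $s(a')=s$, replacing $u$ by $s$ loses only $u$ and violates (E1). Otherwise, replacing $u$ by $s$ and $a'$ violates Claim B$(i)$.

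$(iii)$ Replacing $v,\tilde v$ by $b,\tilde b$ loses at most their joint. Apply (E1).

$(iv)$ Let $X$ arise by replacing $u$ by $s$. Only $u$ is lost. In any thin subset of $V\setminus N[X]$ containing $u$, both $a$ and $a'$ are leaves of $u$, so that subset is not an obstruction. By (E2) and Claim B$(ii)$, the vertex $v$ has three private vertices with respect to $X$. One of its arms is no longer private, so a joint of $u,v$ is private.

$(v)$ Suppose that neither joint at $u$ is exclusive. Let $z$ be an arm of $v$ with an owner, taking $z=b$ in type (O2). Replacing $u,v$ by $a,z$ loses at most one vertex, so $s(a)=s(z)$ by (E1). By symmetry, together with $(iii)$ in type (O2), also $s(a')=s(z)$. This contradicts $(iv)$.

In view of $(iii)$, the exclusive joints therefore connect all centers of $Q$. In any special obstruction, a non-private neighbor of a center is adjacent to a second center. So if a special obstruction has one center of $Q$ among its centers, it has them all. The converse inclusion follows by symmetry. \smallqed

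\paragraph{Completing $S$.}
A \emph{unit} is the set of centers of a live obstruction. By Claim C$(v)$ units are disjoint, and a unit determines its arms and joints. For each unit fix a live obstruction with these centers, with $s(a)=s(a')$ if possible. Its single $u$ is the \emph{head} of the unit. If some arm of $u$ is the partner of $u$ in a live obstruction, name the arms so that $a$ has this property. The owner $s=s(a)$ is the \emph{root} of the unit. There are three kinds of units.
\begin{itemize}
\item[(U1)] $s(a')\ne s$.
\item[(U2)] $s(a')=s$, and some joint $x$ at $u$ is not adjacent to $s$. We fix such an $x$. Replacing $u$ by $s,x$ loses nothing, so $x$ has an owner by Claim B$(i)$. Two units with the same $x$ have the same root: otherwise, replacing their heads by their roots and $x$ would violate Claim B$(i)$.
\item[(U3)] $s$ is adjacent to all four neighbors of $u$. We fix a center $v^*$ that has an exclusive joint with $u$. By Claim C$(iv)$, $s$ owns no arm of $v^*$.
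\end{itemize}
Let $\Gamma$ be the graph on $W$ that joins vertices at distance at most two in $G$, and also joins the root of each unit to the other owners of its arms and, in (U2), to $s(x)$.

\paragraph{Claim D.} $\gamma(G)\le|S|+|W|-\nu(\Gamma)$.
\medskip

\Proof Both ends of an edge contributed by a unit can be dominated, with no loss, by replacing one center of the unit by two vertices. For the edge to $s(a')$, replace $u$ by $a,a'$. For the edge to $s(b)$, which is also $s(\tilde b)$ in type (O2), replace $v$ by $a,b$. For the edge to $s(p)$, replace $u$ by $a,p$ in type (O1) and by $a,\tilde p$ in type (O2). For the edge to $s(x)$, replace $u$ by $s,x$. In each case the modified unit dominates everything that the unit dominated.

All edges contributed by a unit meet its root, so a matching contains at most one of them. Every other edge of a maximum matching, and every unmatched vertex, can be dominated by one additional vertex. \smallqed
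\medskip

Let $A$ be given by Observation~\ref{obs}$(ii)$. For each component $K$ of $\Gamma-A$, form $H_K$ by adding to $M(K)$ the following extra edges, whenever both ends lie in $K$.
\begin{itemize}
\item A unit of kind (U1) gives the edge $s(a)s(a')$, using $a$ and $a'$, provided that a third arm of the unit has its owner in $K$.
\item A unit of kind (U2) gives the edge $s\,s(x)$, using $a$ and $x$. Units with the same $x$ share a single such edge, which uses the arm $a$ of one of them.
\item For a unit of kind (U3), consider each arm $z$ of $v^*$ such that $z$ has an owner and the other arm is the partner of $v^*$ in some live obstruction with single $u$. The unit gives the edge $s\,s(z)$, using $z$ and one of $a,a'$. If both arms qualify and have the same owner, only one edge is added.
\end{itemize}

\paragraph{Claim E.} Every $H_K$ satisfies the assumptions of Claim A.
\medskip

\Proof Arms are private, so an arm is used only by an edge of its own unit, and no leaf needs to be used twice. In (U1) the edge joins two singles, by Claim C$(ii)$, and the third arm is unused. In (U2) and (U3), the root $s$ is a single, and we show that it has an unused leaf. This is clear unless a unit of kind (U3) gives two edges. In that case both arms of $v^*$ occur as partners, and they have distinct owners other than $s$. Applying Claim C$(i)$ to both arms shows that an exclusive joint of $u,v^*$ has no neighbor in $W$ but $s$. It is an unused leaf of $s$. This proves (a) and (b).

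A full vertex of $K$ has no partner and owns no vertex, so it is joined to the same vertices in $\Gamma$ as in $M(K)$. Since $K$ is connected in $\Gamma$, (c) follows. \smallqed

\paragraph{Starting again.}
If $H_K$ is a tight triangle, let $I_K=\{w_1,w_2\}$; note that $w_0$ is joined to both of these vertices. Otherwise let $I_K$ be admissible with $g(I_K)=g(H_K)$. Put $I_0=\bigcup_K I_K$. We place \emph{marks}, counted with multiplicity, on the following vertices:
\begin{itemize}
\item every vertex of $A$;
\item every vertex trapped by some $I_K$, unless $H_K$ is a tight triangle;
\item for each extra edge inside $I_0$, one vertex adjacent to the heads of all units giving that edge: $a$ in (U1), $x$ in (U2), and a joint at $u$ in (U3).
\end{itemize}
Suppose that the edge $w_1w_2$ of a tight triangle comes from a unit of kind (U3). Then $N(s)=N(u)$, so some joint at $u$ is adjacent to $w_0$, and we put the mark on that joint. All other tight triangles are called \emph{open}. Thus a trapped vertex lies in the closed neighborhood of a mark unless it is the vertex $w_0$ of an open triangle.

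A small set meets at most one component $K$, so at most $r(W)$ components contain an obstruction. Let $\mu$ be $m(I_0)$ minus the number of marks. A tight triangle contributes $3$ to $\mu$, and any other component contributes $g(H_K)$. By Claim A,
$$\mu\ge\sum_K\frac{|K|+3}{2}-|A|-r(W).$$
We shall construct a set $X$ with $f(X)\ge\mu$. Then $m(S)-r(W)=f(S)\ge\mu$, and~\eqref{eq:TB} gives the theorem.

Start with $I=I_0$, and call the vertices outside $N[I_0]\cup A$ \emph{free}. To \emph{form a star} is to choose a free vertex, the \emph{hub}, and two free neighbors of it, the \emph{tips}. Vertices placed in a star cease to be free.
\begin{itemize}
\item \textbf{Step 1.} While possible, form a star with hub in $S$ and both tips outside $S$.
\item \textbf{Step 2.} While possible, form a star with hub in $W$.
\item \textbf{Step 3.} While possible, form a star with hub outside $S$ and exactly one tip in $S$.
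\item \textbf{Step 4.} While possible, form any star, or attach a free neighbor of a hub as a further tip. When neither is possible, make a \emph{switch}, if one is available, and resume.

A switch requires an open triangle that has not been switched, a neighbor $x$ of its vertex $w_0$, and a free vertex $q\notin S$ adjacent to $x$. In addition, $q$ must have a free neighbor in $S$ that shares a neighbor with $w_0$. Name the triangle so that $x$ is adjacent to $w_2$. Remove $w_2$ from $I$, and cancel the mark of the edge $w_1w_2$ if it has one. The vertices $x,w_0,w_2,q$ are not free from now on. The vertices of $N(w_2)\setminus(N(w_1)\cup A\cup\{x\})$ become free; we say that they are \emph{released}.
\item \textbf{Step 5.} While some tip has two free neighbors, detach it from its star and make it the hub of a new star with these two tips. Afterwards \emph{dissolve} every star left with fewer than two tips, and \emph{discard} its remaining tip, if any. No vertex becomes free in this step.
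\item \textbf{Step 6.} Declare the vertices of $A\setminus N[I]$ free, and go through the marks $z$. If $N[z]$ contains at least three free vertices, \emph{select} $z$; otherwise discard the free vertices of $N[z]$. In both cases they cease to be free.
\end{itemize}
From now on $I$ denotes the final set. Let $X$ consist of $I$, the vertices $x$ of the switches, the hubs of the stars not dissolved, and the selected marks. Let $L$ be the set of vertices that are free at the end and not dominated by $X$.

The quantity $m(I)+(\text{number of switches})-(\text{number of marks})$ is unchanged by a switch, so it equals $\mu$. The set $N[X]$ contains the following disjoint sets: $N[I]$; the four vertices of each switch; at least three vertices for each remaining star and each selected mark; and the hub of each dissolved star, which is dominated by a detached tip. Every vertex outside $N[X]$ is discarded or lies in $L$. The discarded vertices are covered by one small set per mark and one per dissolved star. Therefore $f(X)\ge\mu$, provided that $L$ contains no obstruction.

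Suppose, for a contradiction, that $Q\subseteq L$ is an obstruction. We use the following immediate facts. Released vertices lie outside $S\cup W$. No vertex of $L$ lies in the closed neighborhood of a remaining mark. Every vertex of $L$ is free at the end of Step 4, and is free throughout unless it is released. At the time of a switch, $q$ has exactly one free neighbor.

\paragraph{Claim F.}
\begin{itemize}
\item[$(i)$] Every link of $Q$ lies in $N[I]$ or is one of the vertices $w_0,w_2,q$ of a switch. In particular, no link lies in $S$.
\item[$(ii)$] Every single of $Q$ lies in $S$ or is the vertex $w_0$ of an open triangle that was not switched.
\item[$(iii)$] Every couple of $Q$ has an end in $S$.
\end{itemize}

\Proof $(i)$ Vertices of $A\cup X$ have no neighbor in $L$. After Step 4, a hub has no free neighbor and a free vertex has at most one. A vertex that is a tip after Step 4 either enters $X$ or has at most one free neighbor after Step 5. Only the listed vertices remain.

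$(ii)$ All neighbors of a single $w$ are links, so $w\in S\cup W$ by $(i)$. Let $w\in W$. As $w\notin A$, it is not adjacent to the vertex $w_0$ or $w_2$ of a switch. As $w$ is always free and $w\notin S$, it is not adjacent to the vertex $q$ of a switch. Hence each of its four neighbors is adjacent to $I$, and $w$ is trapped in its component. Since $w$ is not in the closed neighborhood of a mark, the assertion follows.

$(iii)$ Let $vv'$ be a couple with $v,v'\notin S$. They cannot both lie in $W$, since then one of them would lie in $A\cup I_0$. So one of them, say $v$, has a neighbor $y\in S$. By $(i)$ and $(*)$, $Q$ is of type (O1). A released vertex has a neighbor $w_2$ and a neighbor in $S$, and neither of these is adjacent to the single of $Q$. But each of $v,v'$ has just one neighbor besides its partner and its links to the single. So $v$ and $v'$ are free throughout.

The vertex $y$ is free initially. It is not a hub in Steps 1--4, since $v$ would have been attached to it. It cannot be a tip in Step 1 or 2. It is not free after Step 3, since otherwise the star with hub $v$ and tips $y,v'$ could be formed. Thus $y$ becomes a tip in Step 3, with some hub $h\notin S$. But then the star with hub $y$ and tips $h,v$ was available at the end of Step 1. \smallqed

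\paragraph{Claim G.} $Q$ is special.
\medskip

\Proof Suppose first that $Q$ is of type (O4), and let $J=Q\cap W$. By Claim F$(ii)$, we have $Q\setminus J\subseteq S$, and every link at a vertex of $J$ has a neighbor in $I$. Such a link has two neighbors in $W$, and $J$ spans no edge of $M(Q)$. By Claim B$(ii)$ and $(iii)$, each vertex of $Q\setminus J$ sends at least three edges to $J$. Let $n_3$ and $n_4$ count those that send three and four. Then $4|J|=3n_3+4n_4$ and
$$g(J)=2|J|-n_4=\frac{|Q|}{2}+\frac{5n_3}{8}.$$
The number $n_3$ is divisible by $4$, and it is positive because $|Q|$ is odd. This contradicts (O4).

In the other types, choose a couple $vv'$ with $v\in S$; in type (O3), choose the couple in the definition. If all singles joined to it lie in $S$, then Claim B$(ii)$ applied to $v$ excludes (O3), and $Q$ is special. So assume that one of these singles is the vertex $w_0$ of an open triangle that was not switched. It is joined to both $v$ and $v'$. If $v'\notin S$, a switch with $q=v'$ was available at the end of Step 4. Hence $v,v'\in S$, and the three other neighbors of each of them are private.

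This excludes (O2), where the second couple also has an end in $S$. In type (O3), all three singles joined to $v$ lie in $W$, and so they belong to three different open triangles. Replacing $v$ by its three links dominates six vertices of $W$, contrary to Claim B$(i)$.

In type (O1), let $y$ and $y'$ be the private neighbors of $v$ and $v'$ outside $N(w_0)$. Replacing $v'$ by $w_0$ loses only $y'$ and reduces the number of edges inside the set. If $W(y')=\emptyset$, then among the undominated vertices $y'$ has the leaf $v'$ and no partner, so $(*)$ and (E2) give a contradiction. Thus $W(y')\neq\emptyset$, and likewise $W(y)\ne\emptyset$. Replacing $v,v'$ by $w_0,y,y'$ and applying Claim B$(i)$, we get $W(y)=W(y')=\{w\}$ for some $w$.

Now replace $v,v'$ by $w_0,w$. Only $v,v'$ are lost, the surplus does not decrease, and the set spans fewer edges. Among the undominated vertices, $v$ and $v'$ have the leaves $y$ and $y'$. By $(*)$, an undominated obstruction containing $v$ or $v'$ would have a single in $W\setminus\{w_0\}$ adjacent to all of $N(w_0)$. There is no such vertex, since $w_0$ is joined to both $w_1$ and $w_2$. This contradicts (E2). \smallqed

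\paragraph{Claim H.} Every link of $Q$ adjacent to a center lies in $N[I]$. If $p$ is not released, then $b\in N[I_0]$. Moreover, $Q$ is live.
\medskip

\Proof A vertex adjacent to a center is not in $W$. So, by Claim F$(i)$, for the first assertion we need only exclude that such a link is the vertex $q$ of a switch. A joint has two neighbors that are always free, so it is not $q$. Thus all joints lie in $N[I]$.

Suppose that $q$ is a link and an arm of a center $c$. At the time of the switch, $c$ is the only free neighbor of $q$. The other neighbor of $q$ in $Q$ is $p$ or $\tilde p$, and it must have been released, by this switch or a later one. Hence $s(p)$, which equals $s(\tilde p)$ in type (O2), lies in $I_0\setminus I$. By the definition of a switch, $c$ has a neighbor $x^*\in N(w_0)$. This vertex has two neighbors in $W$, so it is a joint. As $x^*\in N[I]$, we have $W(x^*)=\{w_0,w_1\}$. Neither vertex lies in $I_0\setminus I$, and $x^*$ is adjacent to $v$ or $\tilde v$. This contradicts Claim C$(i)$.

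If $p$ is not released, then $v$ and $p$ are always free. If $b$ were free initially, it could be taken in Step 1 only by $v$, so the star with hub $v$ and tips $p,b$ would remain available. Hence $b\in N[I_0]$. If $p$ is released, it has an owner. In both cases an arm of $v$ has an owner. Finally, $s(a)$ and $s(a')$ lie in $I$, so they are not adjacent. \smallqed
\medskip

The centers of $Q$ thus form a unit. In the rest of the proof, $u,a,a',s$ denote the head, its arms and the root, as they were fixed for this unit. The single of $Q$ is denoted by $c$ and its arms by $e,e'$. By Claim H, all neighbors of $c$ lie in $N[I]$.

\paragraph{Claim I.} If $s\notin A$, then no arm of the unit is released.
\medskip

\Proof Let $K$ be the component containing $s$. All owners of arms of the unit lie in $K\cup A$. If an arm $z$ is released, then $K$ is a switched triangle, $s(z)=w_2$, and $s(e)=s(e')=w_1$. Exactly four edges of $G$ lead from $\{w_1,w_2\}$ to vertices outside $N(w_0)$, and three of them end in $e,e',z$. So the edge $w_1w_2$ of $H_K$ is extra and uses one of $e,e',z$. It is therefore given by our unit.

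Since $s(e)=s(e')$, the choice of the head excludes (U1). Since the triangle is open, (U3) is excluded too. So the unit is of kind (U2), with its fixed joint $x$. If $c\ne u$, then $e,e',a,a',x$ are five vertices owned by $w_1$ or $w_2$, which is too many. Hence $c=u$, $s=w_1$ and $s(x)=w_2$. But then $x$ is a neighbor of $c$ outside $N[I]$. \smallqed

\paragraph{Claim J.} $c=u$.
\medskip

\Proof Otherwise the partner $z$ of $u$ in $Q$ is $a$ or $a'$. Its owner $w$ is a single of $W$ by Claim C$(ii)$, and $w\notin A$ because $z$ is not adjacent to a mark.

Suppose that $z$ is not released. Then $u$ and $z$ are always free. Also $w\notin I_0$, so $w$ is free initially. It is not used in Step 1. In Step 2 it is not a tip, being a single of $W$, and it is not a hub, because $z$ stays free. So after Step 2 its only free neighbor is $z$. The star with hub $z$ and tips $u,w$ then remains available throughout Step 3, a contradiction.

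So $z$ is released, and $s\in A$ by Claim I. Then $z=a'$ and $a\notin N[I_0]$. By Claim H the arm $a$ is not a link of $Q$, so $Q$ is of type (O1) and the unit is $\{u,c\}$. By the way the arms were named, $a$ is also the partner of $u$ in a live obstruction. Hence $N(a)=\{u,e,e',s\}$. The vertex $a$ is free initially, and $u$ is its only neighbor that is ever free in Steps 1--4. So $a$ enters no star in these steps. Nor is it the vertex $q$ of a switch, since none of its neighbors has two neighbors in $W$. At the end of Step 4, the free vertex $u$ thus has two free neighbors $a,a'$, a contradiction. \smallqed
\medskip

By Claim J, the owners $s(a),s(a')$ lie in $I$, and so does $s(x)$ if the unit is of kind (U2). By Claim I no arm is released. By Claim H, every arm that is not a partner in $Q$ therefore has its owner in $I$. All these owners lie in the component of the root. Whatever its kind, the unit thus gives an extra edge with both ends in $I$. The mark of this edge was not cancelled, and it is adjacent to $u\in L$.

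This contradiction shows that $L$ contains no obstruction. Hence $f(X)\ge\mu$, and $\gamma(G)\le n/3$ follows.
\end{proof}

\section{Graphs of minimum degree $5$ and $6$}\label{sec:56}

For larger degrees no penalty is needed, and part of the surplus is left over.

\begin{theorem}\label{thm:56}
Let $G$ be a graph of order $n$. If its minimum degree is at least $5$, then $\gamma(G)\le 6n/19$. If it is at least $6$, then $\gamma(G)\le 3n/10$.
\end{theorem}

\begin{proof}
Let all degrees be at least $\delta\in\{5,6\}$. Let $S$ be a largest set of maximum surplus. Then $W=V\setminus N[S]$ is thin. Apply Observation~\ref{obs}$(ii)$, where $\Gamma$ joins exactly the vertices at distance at most two.

\paragraph{Claim K.} Every component $K$ of $\Gamma-A$ contains a set $I$ with $m(I)\ge\frac{\delta-1}{3}\cdot\frac{|K|+3}{2}$.
\medskip

\Proof Partition $K$ into classes $V_1,V_2$ that separate every couple, with as few edges of $M(K)$ inside the classes as possible. Let $i(w)$ count such edges at $w$. Then
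$$m(V_1)+m(V_2)=\sum_{w\in K}\Bigl(d(w)-2-\frac{i(w)}2\Bigr).$$
At most half of the edges leaving a single or a couple lie inside the classes. So a single contributes at least $(\delta-1)/2$ and a couple at least $\delta-1$. One class therefore has surplus at least $\lceil(\delta-1)|K|/4\rceil$. This suffices if $|K|\ge7$, and also if $|K|=5$ and $\delta=6$.

If $|K|=1$, then $m(K)\ge\delta-2$, which suffices. If $|K|=3$, take a single $u$ and another vertex $w$ joined to it by at most $d(u)/2$ edges. Then $m(\{u,w\})\ge\delta-1$.

It remains to find surplus $6$ when $|K|=\delta=5$. If some degree in $K$ exceeds $5$, then the sum above exceeds $10$ and we are done. Two vertices that are neither partners nor joined also give surplus $6$. Otherwise each vertex is joined to all vertices but its partner, and has at most one further edge. The doubly joined pairs then form a matching, as do the couples. The union of two matchings is bipartite. Hence some three vertices contain no couple and span exactly three edges, and their surplus is $6$. \smallqed

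\paragraph{Claim L.} $m(S)\ge3n/14$ if $\delta=5$, and $m(S)\ge n/4$ if $\delta=6$.
\medskip

\Proof Choose vertices greedily, each time dominating as many new vertices as possible. Let $X_j$ consist of the chosen vertices that dominate more than $j$ new ones, and put $h_j=|N[X_j]|-j|X_j|$. Then $h_{\delta+1}\ge0$ and $|X_j|=h_j-h_{j+1}$. Each vertex outside $X_j$ dominates at most $j$ vertices of $V\setminus N[X_j]$, so $(\delta+1)(n-|N[X_j]|)\le j(n-|X_j|)$. Equivalently,
$$h_j\ge\frac{(\delta+1-j)\,n+j\delta\,h_{j+1}}{\delta+1+j\delta}.$$
For $\delta=5$ this gives $h_5\ge n/31$, $h_4\ge n/10$ and $h_3\ge3n/14$. For $\delta=6$ it gives $h_6\ge n/43$, $h_5\ge0.07\,n$, $h_4\ge0.15\,n$ and $h_3\ge n/4$. Finally, $m(S)\ge h_3$. \smallqed
\medskip

By Claim K and the maximality of $m(S)$, we have $\sum_K(|K|+3)/2\le 3m(S)/(\delta-1)$. So~\eqref{eq:TB} yields
$$3\gamma(G)\le n-\frac{\delta-4}{\delta-1}\,m(S).$$
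By Claim L, $\gamma(G)\le53n/168<6n/19$ for $\delta=5$, and $\gamma(G)\le3n/10$ for $\delta=6$.
\end{proof}

\section{Concluding remarks}
The comparison used above applies to open neighborhoods as well. Write $N(X)=\bigcup_{v\in X}N(v)$. The total domination number $\gamma_t(G)$ is the least size of a set $X$ with $N(X)=V$. The following bound was conjectured by Thomass\'e and Yeo~\cite{TY}.

\begin{prop}
If $G$ has order $n$ and minimum degree at least $5$, then $\gamma_t(G)\le4n/11$.
\end{prop}

\begin{proof}
Let $S$ maximize $m_t(X)=|N(X)|-\frac{11}{4}|X|$, and let $W=V\setminus N(S)$. No vertex has three neighbors in $W$. Fix five neighbors of each vertex of $W$, and form a multigraph $M$ on $W$ with one edge for each vertex that is fixed twice. Then $\gamma_t(G)\le|S|+|W|-\nu(M)$. As before, the Tutte--Berge formula gives a set $A$ such that all components $K$ of $M-A$ are odd and
$$\frac{11}{4}\gamma_t(G)\le n-m_t(S)+\sum_K\frac{3|K|+11}{8}.$$
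By the maximality of $m_t(S)$, it suffices to find in each $K$ a set $I$ with $\frac94|I|-e_M(I)\ge(3|K|+11)/8$. Note that $M$ has maximum degree at most $5$. For $|K|=1$ take $I=K$. For $|K|=3$ take two vertices joined by at most two edges, and for $|K|=5$ take two vertices joined by at most one edge. For $|K|\ge7$, both classes of a maximum cut induce maximum degree at most $2$. One of them therefore has value at least $5|K|/8$, which is enough.
\end{proof}

Theorem~\ref{thm:4} is attained by the $4$-regular graphs $K_{2,2,2}$ and $K_3\,\square\,K_3$, and by their disjoint unions. It proves Conjecture~1 of~\cite{B} without the assumptions of regularity, connectedness and large order. In contrast, we do not expect Theorem~\ref{thm:56} to be sharp. A $5$-regular graph on eight vertices has $\gamma=2$, so the optimal constant for $\delta\ge5$ lies between $1/4$ and $6/19$.

\begin{problem}
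Determine the least constant $c$ such that $\gamma(G)\le cn$ for every graph $G$ of order $n$ and minimum degree at least $5$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{Al} N. Alon, Transversal numbers of uniform hypergraphs, Graphs Combin. 6 (1990) 1--4.
\bibitem{Ar} V. I. Arnautov, Estimation of the exterior stability number of a graph by means of the minimal degree of the vertices, Prikl. Mat. i Programmirovanie 11 (1974) 3--8.
\bibitem{Bl} M. Blank, An estimate of the external stability number of a graph without suspended vertices, Prikl. Mat. i Programmirovanie 10 (1973) 3--11.
\bibitem{B} Cs. Bujt\'as, Domination number of graphs with minimum degree five, Discuss. Math. Graph Theory 41 (2021) 763--777; arXiv:1912.13499.
\bibitem{BH} Cs. Bujt\'as and M. A. Henning, On the domination number of graphs with minimum degree six, Discrete Math. 344 (2021) 112449.
\bibitem{BK} Cs. Bujt\'as and S. Klav\v zar, Improved upper bounds on the domination number of graphs with minimum degree at least five, Graphs Combin. 32 (2016) 511--519.
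\bibitem{CSZ} K. Cheng, C. Shen and L. Zhang, A one-third bound for domination in cubic graphs of girth at least six, arXiv:2611.30512 (2026).
\bibitem{CM} V. Chv\'atal and C. McDiarmid, Small transversals in hypergraphs, Combinatorica 12 (1992) 19--26.
\bibitem{G} C. Gupta, Domination versus edge domination in regular graphs of degree at least seven, arXiv:2608.22498 (2026).
\bibitem{KS} A. V. Kostochka and B. Y. Stodolsky, On domination in connected cubic graphs, Discrete Math. 304 (2005) 45--50.
\bibitem{LS} H. Liu and L. Sun, On domination number of $4$-regular graphs, Czechoslovak Math. J. 54 (2004) 889--898.
\bibitem{L} L. Lov\'asz, On decomposition of graphs, Studia Sci. Math. Hungar. 1 (1966) 237--238.
\bibitem{LP} L. Lov\'asz and M. D. Plummer, Matching Theory, North-Holland, 1986.
\bibitem{MHHS} J. L. Mashburn, T. W. Haynes, S. M. Hedetniemi, S. T. Hedetniemi and P. J. Slater, Differentials in graphs, Util. Math. 69 (2006) 43--54.
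\bibitem{MS} W. McCuaig and B. Shepherd, Domination in graphs with minimum degree two, J. Graph Theory 13 (1989) 749--762.
\bibitem{O} O. Ore, Theory of Graphs, Amer. Math. Soc., 1962.
\bibitem{P} C. Payan, Sur le nombre d'absorption d'un graphe simple, Cahiers Centre \'Etudes Recherche Op\'er. 17 (1975) 307--317.
\bibitem{R} B. Reed, Paths, stars and the number three, Combin. Probab. Comput. 5 (1996) 277--295.
\bibitem{SY} M. Y. Sohn and X. Yuan, Domination in graphs of minimum degree four, J. Korean Math. Soc. 46 (2009) 759--773.
\bibitem{TY} S. Thomass\'e and A. Yeo, Total domination of graphs and small transversals of hypergraphs, Combinatorica 27 (2007) 473--487.
\end{thebibliography}

\end{document}
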